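\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof that the branching Howard network\\ converges to the Brownian net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paths of Howard's drainage network are coalescing random walks that interact at
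every distance. Santos, Valle and Zuazn\'abar \cite{SVZ} conjectured that, when rare
branching is added, the diffusive scaling limit is the Brownian net. Ravishankar and
Saha \cite{RS} recently proved this. We give a short proof of their theorem, including
the joint convergence with the dual network and the regime in which the limit is the
Brownian web. We use a dual whose leftmost and rightmost paths are random walks with
the same step laws as the forward ones, and we study both systems by the same two
martingale arguments. No earlier result on the discrete model is needed.
\end{abstract}

\section{Introduction and the result}

The Brownian web \cite{FINR} is the scaling limit of coalescing simple random walks
started from all points of space-time. If the walks also branch, with a probability
comparable to the spatial mesh, the limit is the Brownian net of Sun and Swart
\cite{SS}. Many models are known to converge to the web (see the survey \cite{SSS}),
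but few to the net. They include the genealogies studied by Etheridge, Freeman and
Straulino \cite{EFS} and the non-simple walks studied by Sun, Swart and Yu \cite{SSY}.

In the drainage network going back to Howard \cite{H} and analysed by Gangopadhyay,
Roy and Sarkar \cite{GRS}, water flows from each source to the nearest source on the
next level. Coletti, Fontes and Dias \cite{CFD} proved that this network converges to
the Brownian web, and Roy, Saha and Sarkar \cite{RSS} proved joint convergence with a
dual network. Santos, Valle and Zuazn\'abar \cite{SVZ} let the water branch at ties.
They obtained tightness and showed that every limit point contains a Brownian net.
Ravishankar and Saha \cite{RS} then identified the limit. Building on \cite{EFS}, they
divide the evolution of two paths into common, dependent and independent phases,
couple it with three independent environments, and cut the dual paths into renewal
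blocks.

We prove the theorem of \cite{RS} without these constructions, and without the
results of \cite{CFD,RSS,SVZ}. Three observations replace them.
\begin{itemize}
\item[(1)] The inverses of the one-step maps define a dual which, after rotation, has
exactly the forward step laws. It stays within distance $1/2$ of the usual dual, up to
a shift by one time step.
\item[(2)] A leftmost and a rightmost path that come close meet soon afterwards. This
is the estimate that was missing in \cite{SVZ}, and one exponential submartingale
gives it.
\item[(3)] The sticky interaction of the limit paths need not be derived from the
lattice. It is forced by their drifts, their order, and the absence of covariation
while they are apart.
\end{itemize}

The tools have precedents. Bounding the limit from below by hopping and from above by
wedges is the scheme of \cite{SS}, formulated as a general criterion in \cite{SSS}.
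The solution of the left-right equation by time change and reflection is also from
\cite{SS}. Norris and Turner \cite{NT} use inverse maps and martingales for flows of
monotone maps without branching; see \cite{CLPZ} for the convergence of those flows to
the web. Martingale descriptions of sticky pairs are used by Howitt and Warren
\cite{HW} and in \cite{SSY}. Coupier, Saha, Sarkar and Tran \cite{CSST} bound
coalescence times by a Laplace transform argument related to (2).

Subsection \ref{sec:model} contains the model and the theorem, and Section
\ref{sec:net} the facts we need about the limit. Observation (1) is proved in Section
\ref{sec:dual}, and observations (2) and (3) in Section \ref{sec:paths}. Section
\ref{sec:proof} completes the proof.

\subsection{The branching Howard network and the main theorem}\label{sec:model}

Fix $p\in(0,1)$ and put $q=1-p$. Let $\eps_n\downarrow0$ and $\beta_n\in[0,1)$ satisfy
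\[
\beta_n/\eps_n\to b\in[0,\infty).
\]
Each site of $\Z^2$ is open with probability $p$. Each site also carries a mark
\emph{left}, \emph{right} or \emph{both}, with probabilities $(1-\beta_n)/2$,
$(1-\beta_n)/2$ and $\beta_n$. All these choices are independent. Let
$V_t=\{x:(x,t)\text{ is open}\}$.

For $(x,t)\in\Z^2$, let $H_t(x)$ consist of the point of $V_{t+1}$ nearest to $x$. If
there are two such points, $H_t(x)$ contains the left one, the right one or both,
according to the mark of $(x,t)$. The \emph{branching Howard network} $\NN^n$ is the
set of paths $\pi$ that start at an open site and satisfy $\pi(t+1)\in H_t(\pi(t))$ at
integer times. All lattice paths are interpolated linearly.

The dual network of \cite{RSS,RS} is defined as follows. A \emph{gap} of level $t$ is
a component of $\R\setminus V_t$, and $m_t(y)$ denotes the midpoint of the gap
containing $y$. From the midpoint $m$ of a gap of level $t+1$, a dual path steps down
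to $m_t(m)$ if $m\notin V_t$. If $m\in V_t$, it steps to $m_t(m+\half)$, to
$m_t(m-\half)$, or to either of them, according as the mark of $(m,t)$ is left, right
or both. Let $\wh\NN^n$ be the set of all these backward paths.

Set
\[
\sigma^2=\frac{(1-p)(2-2p+p^2)}{p^2(2-p)^2},\qquad
\bar b=b\,\frac{1-p}{(2-p)^2},\qquad
S_n(x,t)=\Bigl(\frac{\eps_nx}{\sigma},\,\eps_n^2t\Bigr).
\]
The map $S_n$ acts on paths through their graphs. Closure and convergence of sets of
paths refer to the usual topology, recalled in Section \ref{sec:net}. The following is
Theorem 1.2 of \cite{RS}, in the stronger form of Theorem 3.3 there.

\begin{theorem}\label{thm:main}
Let $\theta=\bar b/\sigma$. As $n\to\infty$,
\[
\bigl(\overline{S_n(\NN^n)},\,\overline{S_n(\wh\NN^n)}\bigr)
\Rightarrow(\NN_\theta,\wh\NN_\theta).
\]
For $b>0$ the limit is the Brownian net with drift $\theta$ together with its dual.
For $b=0$ it is the standard Brownian web together with its dual.
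\end{theorem}

\begin{remark}
Equivalently, if space is not divided by $\sigma$, the limit has variance $\sigma^2$
per unit time and drift $\bar b$. In \cite{RS}, space is divided by the variance
rather than its square root, and the drift is quoted as $\bar b$. We have corrected
this normalization. The constants above are forced by the law of a single rightmost
path, computed in Lemma \ref{lem:step}(a).
\end{remark}

\section{Background on the Brownian web and net}\label{sec:net}

\subsection{The space of paths}

A path $\pi$ has a starting time $s_\pi\in[-\infty,\infty]$ and is a continuous
function from $[s_\pi,\infty]\cap\R$ to $[-\infty,\infty]$. The space $\Pi$ of paths
carries the metric
\[
|\tanh s_\pi-\tanh s_{\pi'}|\vee\sup_{t\ge s_\pi\wedge s_{\pi'}}
\frac{|\tanh\pi(t\vee s_\pi)-\tanh\pi'(t\vee s_{\pi'})|}{1+|t|},
\]
and its compact subsets carry the Hausdorff metric; see \cite[Section 1.2]{SS}. A minus
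sign denotes the rotation $(x,t)\mapsto(-x,-t)$, which transfers these notions to
backward paths. By the Arzel\`a--Ascoli theorem, a set of paths is relatively compact
if the functions $\tanh\pi$ are equicontinuous on bounded time intervals. For fixed
$n$ this holds for our networks, since only finitely many edges meet a bounded set.

A path $\pi$ \emph{crosses} $\pi'$ from left to right if $\pi(u)<\pi'(u)$ and
$\pi(v)>\pi'(v)$ for some $u<v$. In that case $\inf\{t>u:\pi(t)>\pi'(t)\}$ is called a
\emph{crossing time} of the two paths.

\subsection{Left-right Brownian motions and the net}\label{sec:LR}

For $\theta>0$, a \emph{left-right pair} is a solution $(L,R)$, with $L\le R$, of
\begin{equation}\label{eq:SDE}
\begin{aligned}
dL&=1_{\{L\ne R\}}\,dW^l+1_{\{L=R\}}\,dW^c-\theta\,dt,\\
dR&=1_{\{L\ne R\}}\,dW^r+1_{\{L=R\}}\,dW^c+\theta\,dt,
\end{aligned}
\end{equation}
where $W^l,W^r,W^c$ are independent standard Brownian motions.

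\emph{Left-right coalescing Brownian motions} with drift $\theta$ are finitely many
paths, each of type $l$ or $r$, started at deterministic points and constructed in
stages \cite[Section 2.2]{SS}. At the beginning of a stage, identify coinciding paths
of the same type. List the paths from left to right, with $l$ before $r$ in case of a
tie. An $l$-path immediately followed by an $r$-path forms a \emph{block} with it, and
every other path is a block by itself. The blocks move independently, pairs according
to \eqref{eq:SDE} and single paths as Brownian motions with drift $-\theta$ (type $l$)
or $+\theta$ (type $r$). The stage ends when two blocks meet or a new path starts. The
number of stages is bounded, because a meeting of blocks either merges two paths or
moves an $r$-path past an $l$-path for good. For $\theta=0$ we identify all coinciding
paths and use only single blocks, which gives coalescing Brownian motions.

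We use the following known facts. They are stated in the references for
$\theta\in\{0,1\}$ and extend to all $\theta$ by scaling.

\begin{theorem}\label{thm:known}
Let $\theta\ge0$, and let $(l_z,r_z)_{z\in\Q^2}$ be paths, starting at $z$, whose
finite subfamilies are left-right coalescing Brownian motions with drift $\theta$.
Almost surely the following hold.
\begin{itemize}
\item[(a)] {\rm(\cite[Theorem 1.5 and (1.22)]{SS}, \cite[Theorem 2.4]{SSS})}
The closures $\WW^l$ of $\{l_z\}$ and $\WW^r$ of $\{r_z\}$ are compact, and are
Brownian webs with drifts $-\theta$ and $+\theta$. Each has a dual web, $\wh\WW^l$ or
$\wh\WW^r$, of mutually non-crossing backward paths. From each $z\in\Q^2$ there is
exactly one backward path $\wh l_z$ that crosses no path of $\WW^l$, and it belongs to
$\wh\WW^l$; likewise for $\wh r_z$. The quadruples $(\WW^l,\WW^r,\wh\WW^l,\wh\WW^r)$
and $-(\wh\WW^l,\wh\WW^r,\WW^l,\WW^r)$ have the same law.
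\item[(b)] {\rm(\cite[Theorems 1.2 and 1.3]{SS})}
The paths obtained by hopping finitely often among the $l_z$ and $r_z$ at crossing
times have a compact closure $\NN_\theta$, the Brownian net. For $\theta=0$ there are
no crossings, and $\NN_0=\WW^l=\WW^r$ is the Brownian web.
\item[(c)] {\rm(\cite[Theorems 1.9 and 1.10]{SS})}
Suppose $\wh r\in\wh\WW^r$ and $\wh l\in\wh\WW^l$ satisfy $\wh r(s)<\wh l(s)$ at the
smaller $s$ of their starting times. With $T=\sup\{u<s:\wh r(u)=\wh l(u)\}$, their
\emph{wedge} is
\[
W=\{(x,u):T<u<s,\ \wh r(u)<x<\wh l(u)\}.
\]
A path $\pi$ lies in $\NN_\theta$ if and only if there are no wedge $W$ and times
$s_\pi<u<t$ with $(\pi(u),u)\notin\overline W$ and $(\pi(t),t)\in W$.
\end{itemize}
\end{theorem}

The dual net $\wh\NN_\theta$ is defined by letting $-\wh\NN_\theta$ be the net built
from $-(\wh\WW^l,\wh\WW^r)$.

\section{A dual process made of random walks}\label{sec:dual}

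Write $h^l_t(x)=\min H_t(x)$ and $h^r_t(x)=\max H_t(x)$ for every $x\in\Z$, open or
not. Since both are nearest points of $V_{t+1}$,
\begin{equation}\label{eq:planar}
x<x'\quad\Longrightarrow\quad h^r_t(x)\le h^l_t(x').
\end{equation}
Both maps are therefore nondecreasing, and they are unbounded in both directions. For
$\alpha\in\{l,r\}$, define the inverse $\wh h^\alpha_t:\Z+\half\to\Z+\half$ by
\begin{equation}\label{eq:dual}
x<\wh h^\alpha_t(y)\iff h^\alpha_t(x)<y\qquad(x\in\Z,\ y\in\Z+\half).
\end{equation}
Then $\wh h^r_t\le\wh h^l_t$. Put $\wh H_t(y)=\{\wh h^r_t(y),\wh h^l_t(y)\}$ and
$m=m_{t+1}(y)$. Integers smaller than $m$ are sent to the left of $y$, and integers
larger than $m$ to the right of $y$. Hence
\begin{equation}\label{eq:explicit}
\wh H_t(y)=
\begin{cases}
\{m\}&\text{if }m\notin\Z,\\
\{m+\half\}&\text{if $m\in\Z$ and $(m,t)$ is marked left},\\
\{m-\half\}&\text{if $m\in\Z$ and $(m,t)$ is marked right},\\
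\{m-\half,m+\half\}&\text{if $m\in\Z$ and $(m,t)$ is marked both}.
\end{cases}
\end{equation}

Let $\UU^n$ be the set of paths with $\pi(t+1)\in H_t(\pi(t))$, started anywhere in
$\Z^2$. Let $\wh\UU^n$ be the set of backward paths with
$\wh\pi(t)\in\wh H_t(\wh\pi(t+1))$, started anywhere in $(\Z+\half)\times\Z$. The next
lemma allows us to work with these sets.

\begin{lemma}\label{lem:compare}
Erasing the first step maps $\UU^n$ onto $\NN^n$. Setting
$\wh\pi^*(t)=m_t(\wh\pi(t))$ at integer times maps $\wh\UU^n$ onto $\wh\NN^n$, and
$|\wh\pi^*(t)-\wh\pi(t-1)|\le\half$ wherever $\wh\pi^*$ is defined.
\end{lemma}

\begin{proof}
Every step ends at an open site, and every open site is reached from the site just
below it. This gives the first claim. By \eqref{eq:explicit}, the points that a path
of $\wh\NN^n$ can reach in one step from $m_{t+1}(y)$ are exactly those of
$m_t(\wh H_t(y))$. As every gap meets $\Z+\half$, the second claim follows step by
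step. The bound is also read from \eqref{eq:explicit}.
\end{proof}

The rotated set $-\wh\UU^n$ consists of the forward paths on $\Z+\half$ that use, at
each step, one of the two maps
\[
g^\alpha_t(x)=-\wh h^\alpha_{-t-1}(-x),\qquad\alpha\in\{l,r\}.
\]
Everything we need about the two systems, apart from \eqref{eq:dual}, is in the
following lemma.

\begin{lemma}\label{lem:step}
Let $f=h$ on the lattice $\Z$, or $f=g$ on the lattice $\Z+\half$. The pairs
$(f^l_t,f^r_t)$, $t\in\Z$, are i.i.d.\ pairs of nondecreasing maps with
$f^l_t\le f^r_t$. Dropping the index $t$, we have the following.
\begin{itemize}
\item[(a)] The steps $f^l(x)-x$ and $f^r(x)-x$ have laws that do not depend on $x$.
Their means are $-\mu_n$ and $\mu_n$, where $\mu_n=\beta_nq/(1+q)^2$. Their second
moments equal $\sigma^2$, and their fourth moments are bounded in $n$.
\item[(b)] For $\alpha,\alpha'\in\{l,r\}$, $\Cov(f^\alpha(x),f^{\alpha'}(x'))\to0$ as
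$|x-x'|\to\infty$, uniformly in $n$.
\item[(c)] If $x\ne x'$, then $\P(f^l(x)\ge x+1,\ f^r(x')\le x')\ge p^2q(1-\beta_n)/2$.
\item[(d)] If $x\le x'$ and $f^r(x)\ge f^l(x')$, then each of $f^r(x)$ and $f^l(x')$
can be reached in one step from each of $x$ and $x'$.
\end{itemize}
\end{lemma}

\begin{proof}
The pair $(h^l_t,h^r_t)$ is a function of $V_{t+1}$ and the marks of level $t$, which
gives independence. Monotonicity and order come from \eqref{eq:planar} and
\eqref{eq:dual}.

We prove (a) and (c) first for $h$. A step has length $k\ge1$ with probability
$q^{2k-1}(1-q^2)$. This bounds the fourth moment and gives the second moment
$q(1+q^2)/(1-q^2)^2=\sigma^2$. By symmetry only ties marked both contribute to the
mean, so $\mu_n=\beta_n\sum_{k\ge1}kp^2q^{2k-1}=\beta_nq/(1+q)^2$. The event in (c)
occurs if $x\notin V_{t+1}$, both $x+1$ and $x'$ lie in $V_{t+1}$, and $(x,t)$ is
marked right. Both statements pass to $g$, because \eqref{eq:dual} says that for
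$k\in\Z$,
\[
g^\alpha_t(x)-x\ge k\iff h^\alpha_{-t-1}(u)-u\ge k,\qquad\text{where }u=\half-k-x.
\]

(b) For $x\in\half\Z$, let $\rho(x)$ be the least integer $k\ge1$ such that $V_{t+1}$
meets both $[x-k,x)$ and $(x,x+k]$. Then $\P(\rho(x)>k)\le2q^k$. A step $\xi$ of
$h^\alpha_t$ or $\wh h^\alpha_t$ from $x$ satisfies $|\xi|\le\rho(x)$, and
$\xi1_{\{\rho(x)\le k\}}$ depends only on the sites and marks in $[x-k,x+k]$. When
$|x-x'|>2k$ the two truncated steps are independent. The covariance is then at most
$2\|\rho\|_2\|\rho1_{\{\rho>k\}}\|_2$ in absolute value, which tends to $0$ as
$k\to\infty$.

(d) For $h$, either $x=x'$, or $h^r(x)=h^l(x')$ by \eqref{eq:planar}. For $g$, combine
$g^l(x)\le g^l(x')\le g^r(x)\le g^r(x')$ with the bound $g^r-g^l\le1$ from
\eqref{eq:explicit}.
\end{proof}

\section{Evolution of leftmost and rightmost paths}\label{sec:paths}

In this section $f$ is either of the two systems of Lemma \ref{lem:step}. An
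\emph{$l$-path} uses $f^l$ at every step, and an \emph{$r$-path} uses $f^r$ at every
step. Both are random walks. Since the maps are nondecreasing and $f^l\le f^r$,
\begin{equation}\label{eq:order}
\begin{gathered}
\text{no path of the system crosses an $l$-path from right to left,}\\
\text{or an $r$-path from left to right.}
\end{gathered}
\end{equation}

\subsection{The meeting time of two paths}

\begin{lemma}\label{lem:meet}
There is $\lambda<\infty$ such that the following holds for all large $n$. Start an
$l$-path at $x$ and an $r$-path at $x'\ge x$ at the same time, and let $\tau$ be the
number of steps until they first coincide. Then for every $\eta>0$,
\[
\P(\eps_n^2\tau\ge\eta)\le\lambda(1+\eta^{-1})\,\eps_n(x'-x).
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps_n$, and let $D_k\ge0$ be the position of the $r$-path minus that of
the $l$-path after $k$ steps. Condition on the first $k$ steps, with $D_k>0$. By Lemma
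\ref{lem:step}(a,c), the increment $\Delta=D_{k+1}-D_k$ has mean $2\mu_n\le K\eps$, and
$\Delta\le-1$ with probability at least $c$. Here $K,c>0$ are constants and $n$ is
large. From $e^{-u}\ge1-u+\half(u^-)^2$ we see that $e^{-\lambda\eps\Delta}$ has
conditional mean at least
\[
1-\lambda K\eps^2+\half c\lambda^2\eps^2\ge1+\eps^2,
\]
if $\lambda$ is a large enough constant. Thus
$Y_k=e^{-\lambda\eps D_{k\wedge\tau}}(1+\eps^2)^{-(k\wedge\tau)}$ is a submartingale
bounded by $1$. For $k=\lceil\eta\eps^{-2}\rceil$ we have $(1+\eps^2)^k\ge1+\eta$, so
\[
1-\lambda\eps D_0\le Y_0\le\E Y_k\le1-\frac{\eta}{1+\eta}\,\P(\tau\ge k).\qedhere
\]
\end{proof}

\subsection{Joint evolution of finitely many paths}

\begin{lemma}\label{lem:char}
Let $X_1,\dots,X_m$ be continuous processes, where $X_i$ starts from a deterministic
point $(x_i,t_i)$ and has type $l$ or $r$. Put $\theta_i=-\theta$ for type $l$ and
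$\theta_i=\theta$ for type $r$. Assume that
\begin{itemize}
\item[(i)] the processes $M_i(t)=X_i(t)-x_i-\theta_i(t-t_i)$, $t\ge t_i$, are standard
Brownian motions with respect to a common filtration $(\FF_t)$;
\item[(ii)] $1_{\{X_i\ne X_j\}}\,d\langle M_i,M_j\rangle=0$ for all $i,j$;
\item[(iii)] if $X_i$ has type $l$ or $X_j$ has type $r$, then $X_i$ does not cross
$X_j$ from left to right.
\end{itemize}
Then the $X_i$ are left-right coalescing Brownian motions with drift $\theta$.
Moreover, any crossing time of two of them is the first meeting time of an $r$-path
with an $l$-path on its right.
\end{lemma}

\begin{proof}
\emph{Order.} Take $i,j$ as in (iii). Then $D=X_j-X_i$ is a martingale plus a drift of
rate $\gamma=\theta_j-\theta_i\ge0$. Let $\tau=\inf\{t:D(t)\ge0\}$ and
$\tau'=\inf\{t:D(t)>0\}$. On $\{\tau<\infty,\ D(\tau)=0\}$ we have $D\le0$ up to time
$\tau'$, so for $u>0$,
\[
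0\ge\E\bigl[D((\tau+u)\wedge\tau')\mid\FF_\tau\bigr]
=\gamma\,\E\bigl[u\wedge(\tau'-\tau)\mid\FF_\tau\bigr]\ge0.
\]
Hence $D=0$ on $[\tau,\tau')$, and by (iii) $D\ge0$ on $[\tau,\infty)$. If $\gamma>0$,
the display also gives $\tau'=\tau$. If $\gamma=0$, then $D$ is a nonnegative
martingale after $\tau$, so the two paths coalesce when they meet. This proves the
last claim. It also shows that the evolution of $X$ splits into boundedly many stages,
with blocks as in Subsection \ref{sec:LR}.

\emph{One stage.} It remains to identify the law of a stage given the past. Shift time
so that the stage is $[0,\zeta]$. Let $(L,R)$ be a block of two paths, so that
$\theta>0$ and $L\le R$, and let $M,M'$ be their martingale parts. The occupation
times formula \cite[Corollary VI.1.6]{RY} for $R-L$ gives
$\int1_{\{L=R\}}\,d\langle M'-M\rangle=0$. We may therefore define
\begin{gather*}
N^l=\int1_{\{L<R\}}\,dM,\qquad N^r=\int1_{\{L<R\}}\,dM',\\
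N^c=\int1_{\{L=R\}}\,dM=\int1_{\{L=R\}}\,dM'.
\end{gather*}
The first two have quadratic variation $I_t=\int_0^t1_{\{L<R\}}\,ds$, and the third
has quadratic variation $C_t=t-I_t$.

Take these martingales for all pairs, together with the martingale parts of all single
blocks, and stop them at $\zeta$. By (ii) they are pairwise orthogonal. By Knight's
theorem \cite[Theorems V.1.9 and V.1.10]{RY}, applied conditionally on the past, they
are independent standard Brownian motions (on an enlarged space), each evaluated at
the corresponding quadratic variation. In particular, for $t\le\zeta$,
\[
L_t=L_0+B^l(I_t)+B^c(C_t)-\theta t,\qquad
R_t=R_0+B^r(I_t)+B^c(C_t)+\theta t.
\]
Put $w(u)=R_0-L_0+B^r(u)-B^l(u)+2\theta u$. Then $R_t-L_t=w(I_t)+2\theta C_t$ is
nonnegative, and $C$ increases only when it vanishes. Skorokhod's lemma
\cite[Lemma VI.2.1]{RY} gives $C_t=\phi(I_t)$, where
$\phi(u)=(2\theta)^{-1}\max_{v\le u}w(v)^-$. Hence $I$ is the inverse of the strictly
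increasing function $u\mapsto u+\phi(u)$.

So, up to time $\zeta$, each block is a fixed function of its initial position and its
own Brownian motions. The same computation, without stopping, represents a solution of
\eqref{eq:SDE} by the same function. Until the stage ends, the blocks therefore move
independently with the laws prescribed in Subsection \ref{sec:LR}.
\end{proof}

For $z\in\Q^2$, round both coordinates of $S_n^{-1}(z)$ down to the lattice. Let
$l^n_z$ and $r^n_z$ be the images under $S_n$ of the $l$-path and the $r$-path from
the resulting point.

\begin{proposition}\label{prop:fdd}
Every finite subfamily of $(l^n_z,r^n_z)_{z\in\Q^2}$ converges in law to left-right
coalescing Brownian motions with drift $\theta=\bar b/\sigma$.
\end{proposition}

\begin{proof}
Call the paths $X^n_1,\dots,X^n_m$. Since $\mu_n/(\sigma\eps_n)\to\theta$, Lemma
\ref{lem:step}(a) and Donsker's theorem for triangular arrays show that $X^n_i$
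converges to a Brownian motion with drift $\theta_i$.

Let $M^n_i=X^n_i-\E X^n_i$, extended by zero before the starting time. Along
$\eps_n^2\Z$ these are martingales for the filtration of the maps. Let $A^n_{ij}$ be
their predictable covariations, interpolated linearly. Once both paths have started,
the slope of $A^n_{ij}$ during a step is
\begin{equation}\label{eq:slope}
\sigma^{-2}\Cov(f^\alpha(x),f^{\alpha'}(x'))\in[-1,1],
\end{equation}
where $\alpha,\alpha'$ are the types and $x,x'$ the current unscaled positions. Thus
$(X^n,M^n,A^n)$ is tight for locally uniform convergence. Let $(X,M,A)$ be a
subsequential limit, realized as an almost sure limit. We check the hypotheses of
Lemma \ref{lem:char}.

For each $t$ the variables $M^n_i(t)$ are bounded in $L^4$. Therefore $M_i$ and
$M_iM_j-A_{ij}$ are martingales for the filtration generated by $(M,A)$. This gives
$\langle M_i,M_j\rangle=A_{ij}$, and (i) by L\'evy's characterization. On a compact
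interval where $X_i\ne X_j$, the unscaled distance tends to infinity uniformly. By
Lemma \ref{lem:step}(b) the slopes \eqref{eq:slope} tend to zero there, so $A_{ij}$ is
constant on the interval. This is (ii). Finally, \eqref{eq:order} passes to the limit
and gives (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $l^n_z,r^n_z\in S_n(\UU^n)$ refer to the system $h$. Let
$\wh l^n_z,\wh r^n_z\in S_n(\wh\UU^n)$ be the rotations of the corresponding paths of
the system $g$ from $-z$. For rationals $a<a'$ and $t$, let $T^n(a,a',t)$ be the first
meeting time of $l^n_{(a,t)}$ and $r^n_{(a',t)}$. Let $\wh T^n(a,a',t)$ be the first
meeting time, going backward, of $\wh r^n_{(a,t)}$ and $\wh l^n_{(a',t)}$. These times
take values in the compact space $[-\infty,\infty]$.

By Proposition \ref{prop:fdd}, this countable family of paths and times is tight.
Given any subsequence, we pass to a further subsequence and a Skorokhod representation
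in which all members of the family converge almost surely. Every lattice point is the
rounding of a rational point, so the family determines all four networks. It suffices
to prove almost sure convergence in this representation.

\medskip\noindent\textbf{Step 1: the limits of the paths and meeting times.}
By Proposition \ref{prop:fdd}, the forward limits $(l_z,r_z)_{z\in\Q^2}$ are as in
Theorem \ref{thm:known}. By \eqref{eq:dual}, $\wh l^n_z$ crosses no $l^n_{z'}$. Its
limit thus crosses no $l_{z'}$, and hence no path of $\WW^l$. By Theorem
\ref{thm:known}(a) this limit is $\wh l_z$. In the same way $\wh r^n_z\to\wh r_z$.

Fix $(a,a',t)$, and let $T$ and $\wh T$ be the corresponding meeting times of the limit
paths. We claim that almost surely
\begin{equation}\label{eq:times}
T^n\to T\qquad\text{and}\qquad\wh T^n\to\wh T.
\end{equation}
Locally uniform convergence gives $\lim T^n\ge T$. For $\delta>0$, let $\tau^n$ be the
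first time in $\eps_n^2\Z$ at which $r^n_{(a',t)}-l^n_{(a,t)}\le\delta$. Then
$\limsup\tau^n\le T$. By Fatou's lemma, the strong Markov property at $\tau^n$ and
Lemma \ref{lem:meet},
\[
\P(\lim T^n>T+\eta)\le\liminf_n\P(T^n>\tau^n+\eta)\le\lambda(1+\eta^{-1})\sigma\delta.
\]
Let $\delta\downarrow0$ and then $\eta\downarrow0$. The same argument for the system
$g$ treats $\wh T^n$, and \eqref{eq:times} follows. The rest of the proof is
deterministic.

\medskip\noindent\textbf{Step 2: every sequence $\pi_n\in S_n(\UU^n)$ is relatively
compact.}
Suppose that, along a subsequence, $s_{\pi_n}\le u_n\le v_n$, both $u_n$ and $v_n$
tend to $t\in\R$, and $\pi_n(u_n)\to x\in[-\infty,\infty]$. For equicontinuity it is
enough to show that $\pi_n(v_n)\to x$.

If rational points $z$ tend to $(y,t)\in\R^2$ from earlier times, then $l_z(t)\to y$,
because $\WW^l$ is compact. So the values $l_z(t)$ of paths started before $t$ are
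dense in $\R$. Whenever such a value is less than $x$, we have $l^n_z(u_n)<\pi_n(u_n)$
for large $n$, and then $l^n_z(v_n)\le\pi_n(v_n)$ by \eqref{eq:order}. Hence
$\liminf\pi_n(v_n)\ge x$. The paths $r_z$ give $\limsup\pi_n(v_n)\le x$ in the same
way.

\medskip\noindent\textbf{Step 3: every limit point $\pi$ of such a sequence lies in
$\NN_\theta$.}
Let $W$ be a wedge with boundaries $\wh r$ and $\wh l$, and let $s_\pi<u<t$ with
$(\pi(t),t)\in W$. Since $W$ is open we may take $t$ rational. Choose rationals $a,a'$
with
\[
\wh r(t)<a<\pi(t)<a'<\wh l(t).
\]
For large $n$ in the subsequence, $\pi_n$ lies strictly between $\wh r^n_{(a,t)}$ and
$\wh l^n_{(a',t)}$ at their common starting time. By \eqref{eq:dual}, if a step from
$x$ at level $k$ ends between two points $y<y'$ of $\Z+\half$, then
$\wh h^r_k(y)<x<\wh h^l_k(y')$. So $\pi_n$ stays strictly between the two dual paths
back to time $s_{\pi_n}$, and $\wh T^n(a,a',t)\le s_{\pi_n}$. By \eqref{eq:times},
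$\wh T\le s_\pi$. Since paths of one dual web do not cross, on $(s_\pi,t]$ we obtain
\[
\wh r\le\wh r_{(a,t)}\le\pi\le\wh l_{(a',t)}\le\wh l
\qquad\text{and}\qquad\wh r_{(a,t)}<\wh l_{(a',t)}.
\]
Thus the wedge does not close during $(s_\pi,t]$, and $(\pi(u),u)\in\overline W$.
Theorem \ref{thm:known}(c) gives $\pi\in\NN_\theta$.

\medskip\noindent\textbf{Step 4: every path of $\NN_\theta$ is the limit of a sequence
$\pi_n\in S_n(\UU^n)$.}
The set of such limits is closed. By Theorem \ref{thm:known}(b) we need only consider
a path $\pi$ that follows finitely many of the $l_z,r_z$ in turn, hopping at crossing
times $t_1<\dots<t_k$.

By the last claim of Lemma \ref{lem:char}, the paths involved at $t_j$ are some $r_z$
and $l_{z'}$, with $r_z<l_{z'}$ just before $t_j$ and $r_z>l_{z'}$ at times arbitrarily
soon after $t_j$. So for large $n$ there is a lattice step, at a time tending to $t_j$,
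that begins with $r^n_z\le l^n_{z'}$ and ends with $r^n_z\ge l^n_{z'}$. By Lemma
\ref{lem:step}(d), a path of the network may switch from either of them to the other
during this step. For large $n$ the $k$ steps are distinct and occur in the right
order. Switching at these steps gives $\pi_n\in S_n(\UU^n)$ with $\pi_n\to\pi$.

\medskip\noindent\textbf{Step 5: conclusion.}
Relation \eqref{eq:dual} keeps its form when the plane is rotated and the forward and
dual systems are exchanged. The same is true of Lemma \ref{lem:step}, of Step 1 and, by
Theorem \ref{thm:known}(a), of the law of the limit. Hence Steps 2--4 also hold for
$S_n(\wh\UU^n)$ and $\wh\NN_\theta$.

The two maps of Lemma \ref{lem:compare} do not change the limit of a convergent
sequence of rescaled paths, since such a sequence is equicontinuous. So Steps 2--4 hold
for $S_n(\NN^n)$ and $S_n(\wh\NN^n)$ as well. Steps 2 and 3 show that the distance from
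a path of $S_n(\NN^n)$ to $\NN_\theta$ tends to zero uniformly. Step 4 and the
compactness of $\NN_\theta$ show that the distance from a path of $\NN_\theta$ to
$S_n(\NN^n)$ tends to zero uniformly. Therefore $\overline{S_n(\NN^n)}\to\NN_\theta$ in
the Hausdorff metric, and likewise $\overline{S_n(\wh\NN^n)}\to\wh\NN_\theta$, almost
surely. \qed

\end{document}
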